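\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\chiP}{\chi_{\mathrm P}}
\newcommand{\cF}{\mathcal F}

\title{Resilience of the chromatic number of sparse and dense random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	Sudakov and Vu [RSA 2008] and Alon and Sudakov [J.\ Comb.\ 2010] studied how many edges an adversary must add at a vertex of $G=G(n,p)$ in order to increase its chromatic number by a constant factor.
	The answer was known up to a factor $\ln\ln n$, and only for $p\geq n^{-1/3+\eta}$.
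	We determine its order for all $1/n\ll p\leq1/2$ by proving that, with high probability, $\chi(G\cup H)\leq(1+o(1))\chi(G)+O(\Delta(H))$ for all graphs $H$ at once.
	The same bound holds for the choice number and the paint number.
	We also determine the order of the global resilience in this range.
\end{abstract}
\maketitle

\section{Introduction}

The chromatic number of the binomial random graph $G=G(n,p)$ has been studied since the work of Erd\H{o}s and R\'enyi~\cite{ER}.
Suppose that $p\leq1/2$ and write
\begin{align*}
	d=np,\qquad \beta=-\ln(1-p),\qquad \chi_0=\frac{\beta n}{2\ln d}.
\end{align*}
By the theorems of Bollob\'as~\cite{Bol} and {\L}uczak~\cite{Luc}, if $d\to\infty$ then with high probability (w.h.p.)
\begin{align}\label{eq_chi}
	\chi(G)=(1+o(1))\chi_0=\Theta(d/\ln d).
\end{align}

Sudakov and Vu~\cite{SV} asked how robust this value is.
An adversary inspects $G$ and then adds a graph $H$ on the same vertices, aiming for $\chi(G\cup H)>(1+\delta)\chi(G)$.
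The least maximum degree $\Delta(H)$ that achieves this is the \emph{local resilience} of the chromatic number, and the least number of edges $e(H)$ is its \emph{global resilience}.
By adding a clique one sees that these quantities are $O(\chi_0)$ and $O(\chi_0^2)$.
The problem is whether the adversary can do substantially better.

The first lower bounds were given in~\cite{SV}, where for sparse $G$ the degree of $H$ is bounded by a constant.
Alon and Sudakov~\cite{AS} proved that for $n^{-1/3+\eta}\leq p\leq1/2$, with $\eta>0$ fixed, the global and the local resilience are w.h.p.
\begin{align*}
	\Omega(\chi_0^2)\qquad\text{and}\qquad\Omega\left(\frac{\chi_0}{\ln\ln n}\right),
\end{align*}
respectively.
This left two questions: whether the factor $\ln\ln n$ can be removed, which was open even for $p=1/2$, and whether such bounds hold for all $d\to\infty$.
Both gaps are recorded in the recent paper of Kang and McDiarmid~\cite{KM}, who settle the corresponding problem for the removal of edges.

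The exponent $1/3$ comes from the lower tail estimate of~\cite{KSVW} for the independence number, and it has also been an obstacle in list colouring.
Alon, Krivelevich and Sudakov~\cite{AKS} conjectured that the choice number satisfies $\ch(G)=(1+o(1))\chi(G)$ whenever $d\to\infty$, and this was recently proved by Wang and Zeng~\cite{WZ}.
The on-line version of the choice number~\cite{Sch,Zhu} is defined by a game.
In each round Lister marks a nonempty set of uncoloured vertices, and Painter colours an independent subset of it.
The \emph{paint number} $\chiP$ is the least $t$ for which Painter can ensure that no vertex is marked $t$ times without being coloured.
Every graph satisfies $\chi\leq\ch\leq\chiP$.
Frieze, Mitsche, P\'erez-Gim\'enez and Pra{\l}at~\cite{FMPP} showed that $\chiP(G)=(1+o(1))\chi(G)$ for $p\gg(\ln\ln n)^{1/3}(\ln n)^2n^{-1/3}$.
For sparser graphs their bounds lose a factor of at least $2$.

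Here we answer both resilience questions, in the stronger setting of the paint number.

\begin{theorem}\label{thm_local}
	There is an absolute constant $C$ with the following property.
	For every $\eps>0$ there is $d_0$ such that, if $d_0/n\leq p\leq1/2$, then w.h.p.\ $G=G(n,p)$ satisfies
	\begin{align*}
		\chiP(G\cup H)\leq(1+\eps)\chi_0+C\Delta(H)\qquad\text{for every graph $H$ on $[n]$.}
	\end{align*}
\end{theorem}
\noindent
The global version follows from the local one.
\begin{theorem}\label{thm_global}
	Under the hypotheses of Theorem~\ref{thm_local}, w.h.p.\ $\chiP(G\cup H)\leq(1+\eps)\chi_0+(C+2)\sqrt{e(H)}$ for every graph $H$ on $[n]$.
\end{theorem}
Together with \eqref{eq_chi} and the example of a clique on $\lceil3\chi_0\rceil$ vertices, the two theorems give the following.
\begin{corollary}\label{cor_main}
	Fix $0<\delta<1$, and let $d\to\infty$ and $p\leq1/2$.
	W.h.p.\ $\chiP(G)=(1+o(1))\chi(G)$, and each of $\chi$, $\ch$ and $\chiP$ has local resilience $\Theta_\delta(d/\ln d)$ and global resilience $\Theta_\delta(d^2/\ln^2d)$.
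\end{corollary}
\noindent
The bound on $\ch$ with empty $H$ is the result of~\cite{WZ} and is not new.

Our starting point is the interpolation by which Zakharov~\cite{Zak}, following~\cite{BGT,AI}, proves that the thresholds of NAE-$k$-SAT and hypergraph $2$-colourability converge.
One computes exactly the probability that a new constraint eliminates all remaining solutions.
Convexity of this expression shows that a random instance is at least as likely to be solvable as a disjoint union of smaller instances of the same density.
For independent sets this convexity is due to Bayati, Gamarnik and Tetali~\cite{BGT}.
We apply the comparison with very many parts, each so small that it is a dense random graph.
This transfers Janson's inequality to the sparse range, and gives a precise lower bound on the number of nearly maximum independent sets, with a very small failure probability.

A union bound over $H$ is still out of reach, since for bounded $d$ there are $e^{\Omega(n\ln n)}$ choices.
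As in~\cite{AS}, we look instead for a random independent set that does not favour particular pairs of vertices.
The new step is to deduce this property from entropy.
We show that a small random sample from a large independent set has almost the largest entropy possible.
It therefore cannot contain many edges of any given $H$, and neither can the set from which it was drawn.
Finally, the factor $\ln\ln n$ is avoided by a potential function that credits a vertex whenever one of its $H$-neighbours is coloured.

\subsection*{Declaration of AI use} The proofs and the text of this paper were produced by an AI system.

\section{Preliminaries}

We fix $0<\eps\leq1/10$ and assume that $p\leq1/2$ and that $d$ is sufficiently large in terms of $\eps$.
The constants in $O(\cdot)$ are absolute.
Set
\begin{align*}
	L&=\ln d,& \gamma&=L^{-40},& \zeta&=L^{-15},& K&=2400,\\
	a&=\lfloor(2-\eps)L/\beta\rfloor,& j&=\lceil1/\beta\rceil,& s&=\lceil\gamma^{21}n\rceil.
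\end{align*}
Since $p\leq\beta\leq1.39p$, we have
\begin{align}\label{eq_par}
	\frac Lp\leq a\leq\frac{2L}p,\qquad j\geq2,\qquad e^{\beta j}\leq6,\qquad \frac L2\leq\frac aj\leq2L,\qquad \frac as\leq\frac{2L}{\gamma^{21}d}.
\end{align}
We write $i_r(\Gamma)$ for the number of independent $r$-sets of a graph $\Gamma$, and $N[v]$ for the closed neighbourhood of $v$.
For a function $g$ on the vertices, $g(I)=\sum_{v\in I}g_v$.

\subsection{Edge distribution}

\begin{lemma}\label{lem_sparse}
	W.h.p., for each $\sigma\in\{1,3L^{-2},L^{-7}\}$, every set of $u\leq\sigma n$ vertices spans at most $3\sigma du$ edges of $G$.
	In particular, it induces a $6\sigma d$-degenerate graph.
\end{lemma}
\begin{proof}
	Put $r=3\sigma d$. The probability that some $u$-set spans more than $ru$ edges is at most
	\[
		\left[\frac{en}u\left(\frac{eup}{2r}\right)^r\right]^u
		\leq\left[\frac{en}u\left(\frac u{2\sigma n}\right)^r\right]^u
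		\leq\left[\frac{eu}{\sigma^2n}2^{-r}\right]^u\leq\left(\frac u{2n}\right)^u.
	\]
	The sum of these bounds over $1\leq u\leq\sigma n$ is $o(1)$.
\end{proof}

Call a graph on $[s]$ \emph{balanced} if for every $A\subseteq[s]$, fewer than $\gamma s$ vertices $v$ satisfy $|N[v]\cap A|<p|A|-\gamma ps$.
We call these vertices \emph{exceptional} for $A$.

\begin{lemma}\label{lem_balanced}
	$G(s,p)$ is balanced with probability at least $1-e^{-s}$.
\end{lemma}
\begin{proof}
	Fix $A$ and a set $A'$ of size $\lceil\gamma s\rceil$, and let $X=\sum_{v\in A'}|N(v)\cap A|$.
	This is a sum of independent variables with values in $[0,2]$, and $\E X\leq ps|A'|$.
	If all vertices of $A'$ are exceptional for $A$, then $X<\E X-\gamma ps|A'|$.
	By the Chernoff bound this has probability at most $\exp(-\gamma^3ps^2/4)$.
	There are at most $4^s$ pairs $(A,A')$, and $ps\geq\gamma^{21}d$.
\end{proof}

\subsection{Counting independent sets}

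The following upper bound is proved in the manner of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem_small}
	In a balanced graph, for all $Y\subseteq[s]$, $0\leq\tau\leq1$ and $0\leq r\leq j$,
	\begin{align*}
		\sum_{J\text{ independent},\ |J|=r}(1+\tau)^{|J\cap Y|}\leq e^{\gamma a}\,\frac{(s+\tau|Y|)^r}{r!}\,e^{-\beta\binom r2}.
	\end{align*}
\end{lemma}
\begin{proof}
	Let $\lambda_v=1+\tau$ for $v\in Y$ and $\lambda_v=1$ otherwise, and weight a tuple of vertices by the product of its $\lambda$-values.
	Put $\rho=1-p+12\gamma p$, so that $1/6\leq\rho^j\leq1$.
	We show by induction on $r$ that for $A\subseteq[s]$ and $x\geq\max\{\lambda(A),s\rho^{j-r}\}$, the ordered independent $r$-sets in $A$ have total weight at most
	\begin{align}\label{eq_small}
		(1+24\gamma)^rx^r\rho^{\binom r2}.
	\end{align}
	This is clear for $r=0$. Let $r\geq1$, and note that $x\geq s/6$.
	If the first vertex $v$ is exceptional for neither $A$ nor $A\cap Y$, then
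	\[
		\lambda(A\setminus N[v])\leq(1-p)\lambda(A)+2\gamma ps\leq\rho x,
	\]
	and we use the induction hypothesis with $\rho x$.
	The other choices of $v$ have total weight at most $4\gamma s$, and for them we use the hypothesis with $x$.
	The resulting bound is
	\[
		(1+24\gamma)^{r-1}x^r\rho^{\binom r2}\left(1+\frac{4\gamma s}{x\rho^{r-1}}\right),
	\]
	and $x\rho^{r-1}\geq s\rho^{j-1}\geq s/6$ gives \eqref{eq_small}.
	Now take $A=[s]$ and $x=s+\tau|Y|$.
	As $\rho\leq e^{-\beta+24\gamma p}$ and $pj\leq2$, the error factors multiply to at most $e^{48\gamma j}\leq e^{\gamma a}$.
\end{proof}

For the lower bound we allow loops, and a vertex with a loop belongs to no independent set.

\begin{lemma}\label{lem_janson}
	Let $\gamma^{22}d\leq m\leq d$, $L\leq h\leq\gamma^{-4}$ and $0<qh\leq(2-\eps/2)L$.
	On $m$ vertices, let each edge be absent with probability $e^{-q}$ and each loop with probability $e^{-q_0}$, all independently, where $q_0\in\{0,q/2\}$.
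	Then the number $X$ of independent $h$-sets satisfies
	\[
		\Pr\bigl(X\leq(1-\gamma)\E X\bigr)\leq\exp\left(-\frac{\gamma^2m}{6h^3}\right).
	\]
\end{lemma}
\begin{proof}
	Janson's inequality~\cite[Theorem 2.14]{JLR}, applied to the absent edges and loops, bounds this probability by $\exp(-\gamma^2(\E X)^2/(2\bar\Delta))$.
	Here $\bar\Delta$ may be taken to be the sum, over all ordered pairs of intersecting $h$-sets, of the probability that both are independent.
	Two uniformly random $h$-sets share exactly $i$ vertices with probability at most $(h^2/m)^i$. Hence
	\[
		\frac{\bar\Delta}{(\E X)^2}\leq\sum_{i=1}^hu_i,\qquad u_i=\left(\frac{h^2}m\right)^ie^{qi^2/2}.
	\]
	The sequence $u_i$ is log-convex.
	Since $q\leq2$, we have $u_1\leq3h^2/m$, while $u_h\leq(\gamma^{-30}d^{-\eps/4})^h\leq e^{-h}\leq1/m$.
	So the sum is at most $3h^3/m$.
\end{proof}

\section{Interpolation and the lower tail}

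Let $V_1,\ldots,V_B$ be disjoint vertex sets, called blocks.
For $t\in[0,1]$, define a random multigraph $\Psi_t$ on their union.
Independently for each ordered pair $(u,v)$, including $u=v$, insert a Poisson number of edges $uv$, with mean $\beta(t+(1-t)B)/2$ if $u$ and $v$ lie in the same block and mean $\beta t/2$ otherwise.
After loops and multiplicities are discarded, $\Psi_1$ is a binomial random graph with edge probability $p$.
In $\Psi_0$ there are no edges between blocks.

The next lemma is the independent set analogue of the interpolation in~\cite{Zak}, combined with a random thinning that makes it sensitive to counts.

\begin{lemma}\label{lem_interpolation}
	For every $r\geq1$ and $0<\pi<1$,
	\[
		\E(1-\pi)^{i_r(\Psi_1)}\leq\E(1-\pi)^{i_r(\Psi_0)}.
	\]
\end{lemma}
\begin{proof}
	Fix a family $\cF$ of $r$-sets.
	Let $\mathcal A_t$ be the event that some member of $\cF$ is independent in $\Psi_t$, and on this event let $O$ be the intersection of all such members.
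	A further edge or loop $uv$ eliminates all of them if and only if $u,v\in O$.
	For a Poisson variable $P$ of mean $\theta$ and a bounded function $f$, we have $\frac{\mathrm d}{\mathrm d\theta}\E f(P)=\E[f(P+1)-f(P)]$. Thus
	\[
		\frac{\mathrm d}{\mathrm dt}\Pr(\mathcal A_t)
		=\frac\beta2\,\E\left[\mathbf 1_{\mathcal A_t}\left(B\sum_{i=1}^B|O\cap V_i|^2-|O|^2\right)\right]\geq0
	\]
	by Cauchy--Schwarz.
	So $1-\Pr(\mathcal A_1)\leq1-\Pr(\mathcal A_0)$.
	Average this inequality over a family $\cF$ that contains each $r$-set independently with probability $\pi$.
\end{proof}

Put $Z_0=\binom sae^{-\beta\binom a2}$, the expected number of independent $a$-sets of $G(s,p)$.

\begin{proposition}\label{prop_lower}
	Let $(1-\gamma)s\leq s'\leq s$. With probability at least $1-e^{-\gamma^{15}s}$,
	\[
		\ln i_a(G(s',p))\geq\ln Z_0-O(\gamma La).
	\]
\end{proposition}
\begin{proof}
	Suppose first that $a\leq\gamma^{-4}$. Then $n\leq\gamma^{-4}d$, so Lemma~\ref{lem_janson} applies with $m=s'$, $h=a$, $q=\beta$ and $q_0=0$.
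	The claim follows because $\binom{s'}a\geq(1-2\gamma)^a\binom sa$.

	Now let $a>\gamma^{-4}$. Set
	\[
		h=\lceil\gamma^{-2}\rceil,\qquad B'=\lceil a/h\rceil,\qquad B=B'+\lceil\gamma B'\rceil,\qquad m=\lfloor s'/B\rfloor,\qquad a'=B'h.
	\]
	Then $a\leq a'\leq Bh\leq(1+4\gamma)a$ and $m/h=(1+O(\gamma))s/a$.
	Take $B$ disjoint blocks of size $m$ among the $s'$ vertices.
	Each block of $\Psi_0$ satisfies the hypotheses of Lemma~\ref{lem_janson} with $q=B\beta$ and $q_0=q/2$.
	Call a block rich if it has at least $\frac12\binom mhe^{-qh^2/2}$ independent $h$-sets.
	The blocks are independent, and each fails to be rich with probability at most $e^{-\gamma^9m}$.
	So the probability that fewer than $B'$ blocks are rich is at most
	\[
		2^B\exp(-\gamma^{10}mB')\leq e^{-\gamma^{11}s}.
	\]
	If $B'$ blocks are rich, then $i_{a'}(\Psi_0)\geq x$, where $x=\bigl(\frac12\binom mhe^{-qh^2/2}\bigr)^{B'}$.
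	Stirling's formula gives $\ln\binom mh=h\ln(em/h)+O(\gamma h)$, and $qh=\beta a+O(\gamma L)$. Hence
	\begin{align}\label{eq_x}
		\ln x\geq a\left(\ln\frac{es}a-\frac{\beta a}2\right)-O(\gamma La)\geq\ln Z_0-O(\gamma La).
	\end{align}
	In particular $\ln x\geq\eps La/4$. As $\ln s\leq L+\ln a$, it follows that $\pi=s/x$ is at most $1/2$.

	For $i\leq1/\pi$ we have $(1-\pi)^i\geq1/4$. Therefore Lemma~\ref{lem_interpolation} yields
	\[
		\Pr\bigl(i_{a'}(\Psi_1)\leq x/s\bigr)\leq4\,\E(1-\pi)^{i_{a'}(\Psi_0)}\leq4\bigl(e^{-\gamma^{11}s}+e^{-s}\bigr)\leq e^{-\gamma^{15}s}.
	\]
	Discarding loops preserves independent sets, so the same bound holds for $G(s',p)$.
	An $a$-set lies in at most $s^h$ sets of size $a'$, and thus $i_a(G(s',p))\geq x/s^{h+1}$ with the required probability.
	Finally, $a>\gamma^{-4}$ implies $(h+1)\ln s\leq\gamma a$, and \eqref{eq_x} completes the proof.
\end{proof}

\section{From counting to resilience}

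Call a graph $\Gamma$ \emph{resilient} if for every graph $F$ on $V(\Gamma)$ and every $g:V(\Gamma)\to[0,1]$ there is an independent set $I$ of $\Gamma\cup F$ with
\begin{align}\label{eq_resilient}
	g(I)\geq\frac as\sum_{w\in V(\Gamma)}g_w\left(1-K\frac as\deg_F(w)\right)-\zeta a.
\end{align}
Every subgraph of a resilient graph is resilient, as one sees by extending $g$ by zero.

\begin{theorem}\label{thm_resilient}
	$G(s,p)$ is resilient with probability at least $1-e^{-\gamma^{18}s}$.
\end{theorem}

\subsection{Pairs of independent sets}

Write $\Gamma=G(s,p)$.
A \emph{fork} is a triple $(J,I,I')$ in which $I$ and $I'$ are independent $a$-sets of $\Gamma$ and $J$ is a $j$-subset of $I\cap I'$.
Put
\[
	M=\binom sj\binom{s-j}{a-j}^2e^{-2\beta\binom a2+\beta\binom j2}.
\]
We bound the number of forks after deleting a few vertices, by the method of disjoint families (see~\cite{JR}).

\begin{lemma}\label{lem_forks}
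	With probability at least $1-e^{-\gamma^{17}s/3}$, there is a set $D$ of at most $\gamma^{16}s$ vertices such that $\Gamma-D$ has at most $e^{2\gamma a}M$ forks.
\end{lemma}
\begin{proof}
	For uniformly random $a$-sets $I,I'$ containing a given $j$-set, $\Pr(|I\cap I'|=j+i)\leq\binom ai(a/s)^i$.
	Also $\binom{j+i}2-\binom j2\leq i(j+a/2)$.
	By \eqref{eq_par}, the expected number of forks is therefore at most
	\[
		M\sum_{i=0}^a\binom ai\left(\frac as\,e^{\beta j+\beta a/2}\right)^i
		\leq M\left(1+\frac{6a}s\,d^{1-\eps/2}\right)^a\leq e^{\gamma a}M.
	\]
	Let $T=\lfloor\gamma^{16}s/(2a)\rfloor$, so that $\gamma aT\geq\gamma^{17}s/3$.
	Events on disjoint vertex sets are independent, so the expected number of sequences of $T$ vertex-disjoint forks is at most $(e^{\gamma a}M)^T$.
	By Markov's inequality, with probability at least $1-e^{-\gamma aT}$ there are at most $(e^{2\gamma a}M)^T$ such sequences.
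	If no set $D$ as in the statement existed, we could build a sequence one fork at a time with more than $e^{2\gamma a}M$ choices at each step, which would exceed this bound.
\end{proof}

\subsection{The entropy of a sample}

For a graph $F$ and a vertex set $I$, let $\xi_F(I)$ be the number of vertices of $I$ with an $F$-neighbour in $I$.

\begin{lemma}\label{lem_entropy}
	With probability at least $1-e^{-\gamma^{18}s}$, there is a distribution on the independent sets $I$ of $\Gamma$ such that
	\begin{align}
		\E|I\cap Y|&\geq\frac as|Y|-\frac{\zeta a}2&&\text{for all }Y\subseteq[s],\label{eq_one}\\
		\E\,\xi_F(I)&\leq K\frac{a^2}{s^2}e(F)+\frac{\zeta a}2&&\text{for all graphs $F$ on $[s]$ with }\Delta(F)\leq s/a.\label{eq_two}
	\end{align}
\end{lemma}
\begin{proof}
	There are at most $e^{\gamma^{15}s/2}$ sets $D$ of size at most $\gamma^{16}s$.
	Apply Proposition~\ref{prop_lower} to all the graphs $\Gamma-D$, together with Lemmas~\ref{lem_balanced} and~\ref{lem_forks}.
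	With the stated probability, $\Gamma$ is balanced and some $\Gamma-D$ has $Z\geq e^{-O(\gamma La)}Z_0$ independent $a$-sets and $R\leq e^{2\gamma a}M$ forks.
	From now on $\Gamma$ and $D$ are fixed.

	Let $I$ be uniform among these $Z$ sets, and let $J$ be a uniform $j$-subset of $I$.
	Two independent copies of $J$ coincide with probability $R/(Z\binom aj)^2$.
	Using $\binom sa\binom aj=\binom sj\binom{s-j}{a-j}$ and $\binom sj\geq e^{-\gamma a}s^j/j!$, we obtain
	\[
		\frac R{Z^2\binom aj^2}\leq\frac{e^{O(\gamma La)}}{N_0},\qquad\text{where }N_0=\frac{s^j}{j!}e^{-\beta\binom j2}.
	\]
	Shannon entropy is at least the negative logarithm of the collision probability, so $J$ has entropy at least $\ln N_0-O(\gamma La)$.
	By Jensen's inequality, every real function $\varphi$ therefore satisfies
	\begin{align}\label{eq_gibbs}
		\E\varphi(J)\leq\ln\left(\frac1{N_0}\sum_{J'}e^{\varphi(J')}\right)+O(\gamma La),
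	\end{align}
	where $J'$ ranges over all independent $j$-sets of $\Gamma$.

	First take $\varphi(J)=t|J\cap Y|$ with $t=L^{-19}$.
	Lemma~\ref{lem_small} with $\tau=e^t-1\leq t+t^2$ turns \eqref{eq_gibbs} into
	\[
		t\,\frac ja\,\E|I\cap Y|\leq j(t+t^2)\frac{|Y|}s+O(\gamma La).
	\]
	Since $a\leq2Lj$, this gives $\E|I\cap Y|\leq a|Y|/s+O(L^{-19}a)$.
	Applying the bound to the complement of $Y$ proves \eqref{eq_one}.

	Next take $\varphi=\xi_F$.
	Let $\mathcal U$ be the family of sets that can be partitioned into vertex sets of stars of $F$, each with at least one edge. We include the empty set.
	The set of vertices counted by $\xi_F(J')$ belongs to $\mathcal U$.
	Lemma~\ref{lem_small} with $\tau=0$ gives $i_{j-u}(\Gamma)\leq e^{\gamma a}N_0(6j/s)^u$ for $0\leq u\leq j$.
	With $z=17j/s$, it follows that
	\begin{align*}
		\frac1{N_0}\sum_{J'}e^{\xi_F(J')}
		\leq e^{\gamma a}\sum_{U\in\mathcal U}z^{|U|}
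		\leq e^{\gamma a}\prod_{v\in[s]}\Bigl(1+z\bigl((1+z)^{\deg_F(v)}-1\bigr)\Bigr)
		\leq e^{\gamma a+4z^2e(F)}.
	\end{align*}
	In the middle step each $v$ chooses the leaves of the star centred at $v$, if there is one. The last step uses $z\Delta(F)\leq1$.
	So \eqref{eq_gibbs} gives $\E\,\xi_F(J)\leq1156\,e(F)j^2/s^2+O(\gamma La)$.
	A vertex counted by $\xi_F(I)$ is also counted by $\xi_F(J)$ with probability at least $j(j-1)/(a(a-1))\geq j^2/(2a^2)$.
	Hence $\E\,\xi_F(I)\leq2312\,e(F)a^2/s^2+O(\gamma L^3a)$, which proves \eqref{eq_two}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_resilient}}

Assume the conclusion of Lemma~\ref{lem_entropy}, and let $F$ and $g$ be given.
Vertices with $\deg_F(w)>s/a$ make no positive contribution to the right side of \eqref{eq_resilient}, so we may set their weights to zero.
For $0\leq t<1$ let $Y_t=\{w:g_w>t\}$, and let $F_t$ consist of the edges of $F$ inside $Y_t$. Then $\Delta(F_t)\leq s/a$.

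Draw $I$ as in Lemma~\ref{lem_entropy}, and delete an endpoint of minimum weight from each edge of $F[I]$.
The remaining set $I'$ is independent in $\Gamma\cup F$.
Every deleted vertex of $Y_t$ is counted by $\xi_{F_t}(I)$. Thus
\[
	\E g(I')\geq\int_0^1\E\bigl[|I\cap Y_t|-\xi_{F_t}(I)\bigr]\,\mathrm dt
	\geq\frac as\sum_wg_w-K\frac{a^2}{s^2}\sum_{vw\in E(F)}\min\{g_v,g_w\}-\zeta a.
\]
The last sum is at most $\sum_wg_w\deg_F(w)$, so some outcome satisfies \eqref{eq_resilient}. \qed

\subsection{From a fixed vertex set to arbitrary weights}

We return to $G=G(n,p)$.
The failure probability in Theorem~\ref{thm_resilient} is slightly too large for a union bound over vertex sets.
We amplify it by using many edge-disjoint subgraphs.

\begin{proposition}\label{prop_weights}
	W.h.p.\ the following holds.
	Let $H$ be a graph on $[n]$ with $\Delta(H)\leq d$, let $g:[n]\to[0,1]$, and let $y:[n]\to[0,L^4/d]$ satisfy $\sum_wy_w\leq(1-\eps/10)a$.
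	Put $\ell_w=y(N_H(w))$.
	Then $G\cup H$ has an independent set $I$, contained in the support of $y$, such that $|N_H(v)\cap I|\leq d/L^4$ for all $v$ and
	\[
		g(I)\geq\sum_wg_wy_w(1-K\ell_w)-5\zeta a.
	\]
\end{proposition}
\begin{proof}
	Choose a prime $Q\in[\gamma^{-20},2\gamma^{-20}]$.
	Consider a map $\phi:[n]\to\mathbb F_Q^2\cup\{*\}$ and one of the $Q^2+Q$ affine lines $\Lambda\subseteq\mathbb F_Q^2$.
	Let $G_{\phi,\Lambda}$ be the graph on $\phi^{-1}(\Lambda)$ formed by the edges $uv$ of $G$ with $\phi(u)\neq\phi(v)$.
	Call $\Lambda$ bad for $\phi$ if $G_{\phi,\Lambda}$ has at most $s$ vertices and is not resilient.

	Two distinct points lie on exactly one line, so for fixed $\phi$ the graphs $G_{\phi,\Lambda}$ are independent.
	Those with at most $s$ vertices are distributed as subgraphs of $G(s,p)$.
	By Theorem~\ref{thm_resilient}, more than $\zeta Q^2$ lines are bad with probability at most
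	\[
		2^{Q^2+Q}\exp(-\zeta Q^2\gamma^{18}s)\leq\exp(-L^{25}n/2).
	\]
	There are only $e^{O(n\ln L)}$ maps $\phi$. So w.h.p.\ each of them has at most $\zeta Q^2$ bad lines.
	Fix a graph $G$ with this property and with $e(G)\leq3dn$.

	Given $H$, $g$ and $y$, put $x_w=y_ws/a$, and note that $x_w\leq1/Q$.
	Choose the values $\phi(w)$ independently, giving probability $x_w/Q$ to each point of the plane and the rest to $*$.
	Independently choose a uniform line $\Lambda$, and put $U=\phi^{-1}(\Lambda)$.
	Then $U$ contains each $w$ independently with probability $x_w$.
	Let $F$ be the graph on $U$ formed by the edges of $H$ and by the edges $uv$ of $G$ with $\phi(u)=\phi(v)$.
	Thus $G_{\phi,\Lambda}\cup F=(G\cup H)[U]$. Set
	\[
		\Theta=\frac as\sum_{w\in U}g_w\left(1-K\frac as\deg_F(w)\right).
	\]
	Two vertices $u,v$ are mapped to the same point of $\Lambda$ with probability $x_ux_v/Q$. Therefore
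	\[
		\E\Theta\geq\sum_wg_wy_w(1-K\ell_w)-\frac{2Ke(G)L^8}{d^2Q}\geq\sum_wg_wy_w(1-K\ell_w)-\zeta a.
	\]

	Let $\mathcal E$ be the event that $|U|\leq s$ and $\Lambda$ is not bad. We always have $\Theta\leq a|U|/s$.
	The line is bad with probability at most $\zeta$, and in that case $\Theta\leq a$.
	Since $\E|U|\leq(1-\eps/10)s$, the Chernoff bound gives $\Pr(|U|>s)\leq\zeta s/n$.
	It follows that $\E[\Theta\mathbf 1_{\mathcal E}]\geq\E\Theta-2\zeta a$.

	Call $w\in U$ crowded if some $v\in N_H(w)$ has $|N_H(v)\cap U|>d/L^4$.
	Given $w\in U$, each of these at most $d$ counts is stochastically at most $1+\mathrm{Bin}(\lfloor d\rfloor,1/Q)$.
	So $w$ is crowded with conditional probability at most $de^{-d/L^5}\leq\zeta$, and the expected number of crowded vertices is at most $\zeta s$.

	On $\mathcal E$, apply \eqref{eq_resilient} to $G_{\phi,\Lambda}$ and $F$ with the weights of the crowded vertices set to zero, and obtain $I$ by removing the crowded vertices from the resulting set.
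	Outside $\mathcal E$ take $I=\emptyset$.
	Each crowded vertex lowers the right side of \eqref{eq_resilient} by at most $a/s$, so $\E g(I)\geq\E[\Theta\mathbf 1_{\mathcal E}]-2\zeta a$.
	Some outcome therefore has all the required properties.
\end{proof}

\section{The painting strategy}

Fix a graph $G$ that satisfies the conclusions of Lemma~\ref{lem_sparse} and Proposition~\ref{prop_weights}, and let $H$ be any graph on $[n]$.
Put
\[
	\Delta=\Delta(H),\qquad\kappa=16K,\qquad k=(1+\eps/4)\frac na,
\]
so that $d/(2L)\leq k\leq2d/L$.
Painter gives each vertex a budget and keeps the sum of the reciprocal budgets from growing.
The use of weights that rise as a vertex is passed over resembles the weight process of Martinsson and Steiner~\cite{MS}.
As in~\cite{FMPP}, small and large marked sets are treated separately.

\subsection{A single round}

\begin{lemma}\label{lem_round}
	Assume $\Delta\leq d$. Let $S\subseteq[n]$, and let the numbers $b_v\in[k/L^2,k+\kappa d]$, $v\in S$, satisfy $\sum_{v\in S}1/b_v\leq n/k$.
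	Then $G\cup H$ has an independent set $I\subseteq S$ with
	\begin{align}\label{eq_round}
		\sum_{v\in S\setminus I}\frac1{b_v-1+\kappa|N_H(v)\cap I|}\leq\sum_{v\in S}\frac1{b_v}.
	\end{align}
\end{lemma}
\begin{proof}
	Put $\omega_v=1/b_v$ for $v\in S$ and $\omega_v=0$ otherwise. For $v\in S$,
	\begin{align}\label{eq_omega}
		\frac1{(\kappa+1)d}\leq\omega_v\leq\frac{2L^3}d.
	\end{align}

	Suppose that $|S|\leq n/L^7$.
	By Lemma~\ref{lem_sparse} we can order $S$ so that each vertex has at most $6d/L^7$ later $G$-neighbours.
	Choose an independent set $I$ of $G\cup H$ greedily in this order.
	The term of a vertex with an $H$-neighbour in $I$ does not increase.
	There are at most $6d|I|/L^7$ other vertices in $S\setminus I$, and each of their terms increases by at most $2\omega_v^2\leq8L^6/d^2$.
	The total increase is at most $48|I|/(Ld)\leq\omega(I)$, which proves \eqref{eq_round}.

	Now suppose that $|S|>n/L^7$, and put $\eta=\eps/10$.
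	By Brouwer's fixed point theorem there is $y\in\prod_w[0,(1+\eta)\omega_w]$ such that
	\[
		y_w=(1+\eta)\omega_w\max\{1-2K\ell_w,0\},\qquad\text{where }\ell_w=y(N_H(w)).
	\]
	We have $y_w\leq L^4/d$ and $\sum_wy_w\leq(1+\eta)n/k\leq(1-\eps/10)a$. Define
	\[
		g_w=\omega_w+\frac\kappa2\sum_{v\in N_H(w)}\omega_v^2=O(L^6/d).
	\]
	The fixed point equation implies that $y_w(1-K\ell_w)$ is at least $(1+\eta)\omega_w(1-3K\ell_w)$, and also at least $y_w/2$.
	Using the first bound on the first term of $g_w$ and the second bound on the second term, we get
	\[
		\sum_wg_wy_w(1-K\ell_w)\geq(1+\eta)\sum_w\omega_w^2(1-3K\ell_w)+\frac\kappa4\sum_v\omega_v^2\ell_v\geq(1+\eta)\sum_w\omega_w^2.
	\]
	Apply Proposition~\ref{prop_weights} to $y$ and $g/\max_wg_w$.
	After rescaling, the error term is $O(\zeta aL^6/d)=O(L^{-8}n/d^2)$, whereas $\sum_w\omega_w^2\geq L^{-7}n/((\kappa+1)d)^2$ by \eqref{eq_omega}.
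	So there is an independent set $I\subseteq S$ of $G\cup H$ with
	\begin{align}\label{eq_gain}
		g(I)\geq(1+\eta/2)\sum_w\omega_w^2
	\end{align}
	and with $e_v=|N_H(v)\cap I|\leq d/L^4$ for all $v$.

	For $v\in S$ we then have $\kappa e_v\leq b_v-1$, and hence
	\[
		\frac1{b_v-1+\kappa e_v}\leq\frac1{b_v-1}-\frac{\kappa e_v}{2b_v^2}\leq\omega_v+(1+\eta/2)\omega_v^2-\frac\kappa2e_v\omega_v^2.
	\]
	Sum this over $v\in S\setminus I$, and note that $e_v=0$ for $v\in I$.
	The left side of \eqref{eq_round} is thus at most $\omega(S)+(1+\eta/2)\sum_w\omega_w^2-g(I)$, and \eqref{eq_gain} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_local}}

If $\Delta>d$, then $G\cup H$ is $(6d+\Delta)$-degenerate by Lemma~\ref{lem_sparse}.
Playing greedily along a degeneracy order gives $\chiP(G\cup H)\leq6d+\Delta+1\leq8\Delta$.
So assume that $\Delta\leq d$, and put $r=20d/L^2$.

Painter maintains an ordered set $X$ of \emph{priority} vertices, which is initially empty and never loses a vertex.
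The uncoloured vertices outside $X$ are \emph{ordinary}.
Every vertex starts with budget $b_v=k$.
Painter answers a marked set in three steps, where adjacency and independence refer to $G\cup H$ unless stated otherwise.
\begin{enumerate}
	\item Choose an independent set $I_0$ of marked priority vertices greedily in the order of $X$, and colour it.
	\item Let $S$ be the set of marked ordinary vertices with no neighbour in $I_0$.
	Colour the set $I\subseteq S$ given by Lemma~\ref{lem_round}.
	For $v\in S\setminus I$, replace $b_v$ by $b_v-1+\kappa|N_H(v)\cap I|$.
	\item Add to $X$ all ordinary vertices with $b_v\leq k/L^2$, and call them \emph{exhausted}.
	Then, as long as some ordinary vertex has at least $r$ $G$-neighbours in $X$, add it to $X$.
	Place the vertices added in this round after the older ones, ordered so that each has at most $r$ earlier $G$-neighbours among them.
\end{enumerate}
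The closure in step (3) is a device of {\L}uczak~\cite{Luc2}.

We check that the strategy is well defined. The set $I_0\cup I$ is independent by construction.
Let $\Phi$ be the sum of $1/b_v$ over all vertices that have not been coloured in step (2).
Initially $\Phi=n/k$, and by \eqref{eq_round} it never increases.
Ordinary vertices begin each round with $k/L^2<b_v\leq k+\kappa\Delta$.
Thus the hypotheses of Lemma~\ref{lem_round} always hold, and all budgets stay positive.

An exhausted vertex contributes at least $L^2/k$ to $\Phi$ for the rest of the game, so there are at most $n/L^2$ of them.
Add the vertices to $X$ one at a time, and suppose that $|X|$ reaches $u=\lceil2n/L^2\rceil$.
At least $u/2$ of its vertices were not exhausted, so $X$ spans at least $ru/2=10du/L^2$ edges of $G$.
This contradicts Lemma~\ref{lem_sparse} with $\sigma=3L^{-2}$.
Hence $|X|<u$ throughout, $G[X]$ is $r$-degenerate, and the order required in step (3) exists.

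It remains to count the rounds in which a given vertex $v$ is marked but not coloured.
Whenever $v$ is ordinary at the start of a round, it has fewer than $r$ $G$-neighbours in $X$.
\begin{itemize}
	\item If $v$ is ordinary and $v\notin S$, then a neighbour of $v$ in $X$ is coloured. This happens at most $r+\Delta$ times.
	\item If $v\in S$, then its budget is charged $1$. The budget stays positive and receives at most $\kappa\Delta$ in total, so this happens at most $k+\kappa\Delta$ times.
	\item If $v\in X$, then an earlier neighbour of $v$ in $X$ is coloured. This happens at most $2r+\Delta$ times.
\end{itemize}
Therefore $\chiP(G\cup H)\leq k+3r+1+(\kappa+2)\Delta$. Finally,
\[
	k+3r+1=\left(\frac{1+\eps/4}{1-\eps/2}+O(1/L)\right)\chi_0\leq(1+\eps)\chi_0,
\]
so the theorem holds with $C=\kappa+2$. \qed

\subsection{Proof of Theorem~\ref{thm_global}}

Let $W$ be the set of vertices of $H$-degree greater than $\sqrt{e(H)}$, so that $|W|\leq2\sqrt{e(H)}$.
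Let $H'$ be obtained from $H$ by deleting all edges that meet $W$.
If the marked set meets $W$, Painter colours one marked vertex of $W$ and nothing else. There are at most $|W|$ such rounds.
In all other rounds Painter follows an optimal strategy for $G\cup H'$.
Thus $\chiP(G\cup H)\leq\chiP(G\cup H')+|W|$, and Theorem~\ref{thm_local} applies with $\Delta(H')\leq\sqrt{e(H)}$. \qed

\begin{thebibliography}{99}
	\bibitem{AKS} N.~Alon, M.~Krivelevich, B.~Sudakov: List Coloring of Random and Pseudo-Random Graphs. Combinatorica 19 (1999) 453--472.
	\bibitem{AS} N.~Alon, B.~Sudakov: Increasing the Chromatic Number of a Random Graph. Journal of Combinatorics 1 (2010) 345--356.
	\bibitem{BGT} M.~Bayati, D.~Gamarnik, P.~Tetali: Combinatorial Approach to the Interpolation Method and Scaling Limits in Sparse Random Graphs. Annals of Probability 41 (2013) 4080--4115.
	\bibitem{Bol} B.~Bollob\'as: The Chromatic Number of Random Graphs. Combinatorica 8 (1988) 49--55.
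	\bibitem{ER} P.~Erd\H{o}s, A.~R\'enyi: On the Evolution of Random Graphs. Publications of the Mathematical Institute of the Hungarian Academy of Sciences 5 (1960) 17--61.
	\bibitem{FMPP} A.~Frieze, D.~Mitsche, X.~P\'erez-Gim\'enez, P.~Pra{\l}at: On-Line List Colouring of Random Graphs. Electronic Journal of Combinatorics 22 (2015) P2.41.
	\bibitem{JLR} S.~Janson, T.~{\L}uczak, A.~Ruci\'nski: Random Graphs. Wiley (2000).
	\bibitem{JR} S.~Janson, A.~Ruci\'nski: The Infamous Upper Tail. Random Structures \& Algorithms 20 (2002) 317--342.
	\bibitem{KM} R.~J.~Kang, C.~McDiarmid: Impropriety and Resilience of the Chromatic Number. arXiv:2611.11280 (2026).
	\bibitem{KW} D.~Kleitman, K.~Winston: On the Number of Graphs without 4-Cycles. Discrete Mathematics 41 (1982) 167--172.
	\bibitem{KSVW} M.~Krivelevich, B.~Sudakov, V.~Vu, N.~Wormald: On the Probability of Independent Sets in Random Graphs. Random Structures \& Algorithms 22 (2003) 1--14.
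	\bibitem{Luc} T.~{\L}uczak: The Chromatic Number of Random Graphs. Combinatorica 11 (1991) 45--54.
	\bibitem{Luc2} T.~{\L}uczak: A Note on the Sharp Concentration of the Chromatic Number of Random Graphs. Combinatorica 11 (1991) 295--297.
	\bibitem{MS} A.~Martinsson, R.~Steiner: Random Independent Sets in Triangle-Free Graphs. Forum of Mathematics, Sigma 13 (2025).
	\bibitem{AI} OpenAI: A Limiting Satisfiability Threshold for Every Fixed Clause Size. Preprint (2026).
	\bibitem{Sch} U.~Schauz: Mr.\ Paint and Mrs.\ Correct. Electronic Journal of Combinatorics 16 (2009) R77.
	\bibitem{SV} B.~Sudakov, V.~Vu: Local Resilience of Graphs. Random Structures \& Algorithms 33 (2008) 409--433.
	\bibitem{WZ} L.~Wang, J.~Zeng: The Choice Number of Random Graphs. arXiv:2610.35003 (2026).
	\bibitem{Zak} P.~Zakharov: Threshold Existence for Random NAE-$k$-SAT and Random Hypergraph $2$-Colourability. arXiv:2611.01338 (2026).
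	\bibitem{Zhu} X.~Zhu: On-Line List Colouring of Graphs. Electronic Journal of Combinatorics 16 (2009) R127.
\end{thebibliography}
\end{document}
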